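# A positivity criterion and unique factorization for generalized Brownian motions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a multiplicative, rotation invariant function on 2-partitions defines a generalized Brownian motion. Apart from a growth bound, positivity has to be checked only on connected diagrams and on diagrams with two legs. For every tracial generalized Brownian motion this gives the exact range of the Bożejko–Speicher deformation and a unique factorization into primes under free convolution. We also list all multiplicative positive definite functions which depend only on the sizes and crossing numbers of the blocks. Without rotation invariance the criterion is false.

## 1. Introduction

This paper gives a necessary and sufficient condition for the positivity of tracial generalized Brownian motions, and derives a structure theory from it.

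A function $t$ on 2-partitions determines a functional on the tensor algebra of an infinite dimensional real Hilbert space. Its odd moments vanish, and
$$\rho_t[\omega(f_1)\cdots\omega(f_{2r})]=\sum_{V} t(V)\prod_{(k,l)\in V}\langle f_k,f_l\rangle ,$$
where $V$ runs over the 2-partitions of $\{1,\dots,2r\}$. One calls $t$ *positive definite* if $\rho_t$ is a state. Let $\#V$ be the number of pairs of $V$, $I(V)$ its set of crossings, and $B(V)$ its set of connected components, or *blocks*.

Bożejko and Speicher proved in [BSp1] that $\mu^{\#I(V)}$ is positive definite for $|\mu|\le1$. The main theorem of their paper [BSp2] is that
$$t_q(V)=q^{\#V-\#B(V)}$$
is positive definite for $0\le q\le1$. By their product theorem, $t\cdot t_q$ is then positive definite whenever $t$ is. Up to a dilation, $t\cdot t_q$ is the free convolution power of $t$ of order $1/q$, comp. [NS].

Guţă and Maassen [GM] later identified positive definiteness with positivity on a semigroup of broken 2-partitions. It was remarked in [BBLS] that $t_q$ is not positive definite for $q>1$. Further examples depending on the blocks are treated in [BB]. Functions of a different statistic, the cycle structure, were related to Thoma's characters in [BG, Leh].

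We consider multiplicative functions which are *tracial*, that is, invariant under rotation. All the functions of $I(V)$ and $B(V)$ just mentioned are of this kind. After some general theory in Sect. 2, we show in Sect. 3 that an exponentially bounded tracial function is positive definite if and only if it is positive on connected diagrams and on diagrams with two legs. For each positive definite tracial $t$, other than the free Brownian motion, it follows that
$$t\cdot t_q\ \text{ is positive definite}\iff 0\le q\le 1/\gamma(t).$$
Here $\gamma(t)\in(0,1]$ is the norm of an explicit operator on two-leg diagrams. The main theorem of [BSp2] is contained in the case $t\equiv1$.

In Sect. 4 we prove that every tracial generalized Brownian motion is, in exactly one way, a free convolution of a free Brownian motion and of real powers $m_i\ge1$ of distinct primes. Moreover, $1/\gamma(t)=\inf m_i$. For measures on the line there are Khintchine-type decompositions under free convolution [ChG, Wil], but they are not unique. A closer analogue is Janson's decomposition of a graph limit into components [Jan], where the multiplicities are integers.

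Sect. 5 contains a classification in the spirit of Thoma's theorem [Tho]. As a special case, the multiplicative function with value $a_n$ on blocks of $n$ pairs, where $a_1=1$, is positive definite if and only if
$$a_n=\sum_i m_i\alpha_i^n\quad(n\ge2),\qquad \alpha_i>0,\quad m_i\ge1,\quad \sum_i m_i\alpha_i\le1 .$$
That section also gives a matrix version of $t_q$ with a sharp threshold. We do not parametrize all primes. In Sect. 6 we show that traciality cannot be dropped from the criterion or from the formula for the range.

## 2. General theory of broken 2-partitions

A *diagram* is a finite word over an infinite alphabet in which no letter occurs more than twice. A letter occurring twice is a *chord*, and its name is irrelevant. A letter occurring once is a *leg*. The diagrams without legs are the 2-partitions.

We write $D^*$ for $D$ read backwards. The product $DD'$ is concatenation, after the chords have been renamed so as to meet no other letter. Common legs of $D$ and $D'$ thus become chords. For a diagram $\xi$ with one leg, $\xi_a$ indicates that the leg is called $a$.

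The *crossing graph* of a diagram has its chords and legs as vertices. Two chords are adjacent if they cross. A chord is adjacent to a leg if it *covers* it, that is, if the leg lies between its ends. A diagram is *connected* if this graph is connected. The connected 2-partitions are the blocks.

A nonempty interval of a word is *closed* if each of its letters occurs twice in it. A diagram with legs is *reduced* if it has no closed interval, or equivalently if every component of its graph contains a leg. The components of a reduced diagram occupy consecutive intervals. Hence $D=Z_1\cdots Z_r$, with connected $Z_j$ having disjoint sets of legs. For $1\le j<r$ we say that $D$ has a *cut* at the set of legs of $Z_1\cdots Z_j$.

We need three elementary facts.

**(D1)** The crossing graph of a product contains the graphs of its factors. In particular, if $Z$ is connected and $D$ is reduced with its legs among those of $Z$, then $DZ$ and $ZD$ are connected.

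**(D2)** Let $D,D'$ be reduced with the same legs. A proper closed interval of $D^*D'$ must extend over the middle, so it comes from a common cut. Hence, if $D=D_1\cdots D_l$ and $D'=D_1'\cdots D_l'$ are the splittings at all common cuts, the blocks of $D^*D'$ are the $D_j^*D_j'$.

**(D3)** Let $Z$ be connected with at least two legs. Its last letter is then the end of a chord, say $Z=La$.

- If $X$ is connected and shares only the leg $a$ with $L$, then $LX$ is connected.
- If $Y$ is connected and shares with $L$ exactly the legs of $Z$, then $L^*Y$ is connected.

Indeed, in $LX$ the chord $a$ covers the same letters of $L$ as it does in $Z$. In $L^*Y$, each leg of $Z$ which was covered by $a$ becomes a chord covering the leg $a$. So both graphs contain the graph of $Z$, and this overlaps the graph of $X$, respectively $Y$. The mirror statements hold for $Z=bR$.

All functions $t$ below are *multiplicative*, $t(V)=\prod_{V_0\in B(V)}t(V_0)$, and *hermitian*, $t(V^*)=\overline{t(V)}$. The value $v(t)$ on a single chord is the *variance*. We do not normalize it, since a dilation $t(V)\mapsto\alpha^{\#V}t(V)$ with $\alpha>0$ does not affect positivity.

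**Definition.** The function $t$ is *tracial* if $t(DD')=t(D'D)$ whenever $D$ and $D'$ have the same legs. We denote by $\mathcal T$ the set of tracial positive definite functions. The functions $t\boxplus t'$ and $t^{\boxplus s}$ are the multiplicative functions which equal $t+t'$ and $st$ on blocks. The *free Brownian motion* $\sigma_v$ has variance $v$ and vanishes on all larger blocks.

The free cumulants of $\rho_t$ are obtained by restricting the pairing sum to blocks ([BSp2, Sect. 4], [BB]). So $t\boxplus t'$ describes the sum of two freely independent motions, and $\mathcal T$ is closed under $\boxplus$. For $q>0$ we have $(t\cdot t_q)(V)=q^{\#V}t^{\boxplus 1/q}(V)$.

Let $\mathcal D_S$ be the linear span of the diagrams with set of legs $S$. It carries the hermitian form
$$\langle D,D'\rangle=t(D^*D').$$
"Positive" will mean positive semidefinite. We use the following result [GM, Theorem 3.2 and Sect. 4].

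**Theorem 0.** *The function $t$ is positive definite if and only if this form is positive on $\mathcal D_S$ for every finite set $S$.*

By multiplicativity, a closed interval can be deleted at the cost of a scalar factor. So it suffices to consider reduced diagrams with $S\ne\emptyset$.

The next lemma is the usual boundedness argument for exponentially bounded functions, comp. [BeM].

**Lemma 1.** *Let $t$ be tracial with $|t(V)|\le\lambda^{\#V}$, where $\lambda\ge1$, and let the form be positive on $\mathcal D_S$. Put $OX=EXF$, with fixed diagrams $E,F$ of total length $\ell$. Then $O$ has the formal adjoint $O^*Y=E^*YF^*$, and*
$$|\langle OX,OX\rangle|\le\lambda^\ell\|X\|^2\qquad(X\in\mathcal D_S).$$

*Proof.* The first assertion is traciality. The map $A=O^*O$ is symmetric on $\mathcal D_S$. The numbers $a_n=\|A^nX\|$ satisfy $a_n^2\le a_{n-1}a_{n+1}$ and $a_n^2=\langle X,A^{2n}X\rangle\le c_X\lambda^{2n\ell}$. If $a_0=0$, then $a_1=0$. Otherwise $a_n\ge a_0(a_1/a_0)^n$, which forces $a_1\le\lambda^\ell a_0$. Finally, $\langle OX,OX\rangle=\langle X,AX\rangle$. $\diamondsuit$

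Up to a renaming of legs, compositions of such maps are again of this form.

For a 2-partition $V$ and linear combinations $\xi_1,\dots,\xi_{2n}$ of one-leg diagrams, let $t(V;\xi_1,\dots,\xi_{2n})$ be the value of $t$ after $\xi_j$ has been substituted for the $j$-th letter of $V$.

**Lemma 2.** *If $t\in\mathcal T$, then $|t(V;\xi_1,\dots,\xi_{2n})|\le\prod_j\|\xi_j\|$. In particular, $|t(V)|\le v(t)^{\#V}$.*

*Proof.* If $a\notin S$ and $X\in\mathcal D_S$, multiplicativity gives $\|\xi_aX\|=\|\xi\|\,\|X\|$. The adjoint map $Y\mapsto\xi_a^*Y$ therefore also has norm at most $\|\xi\|$, and $\|\xi^*\|=\|\xi\|$ by traciality. Now build up the word from the right, one factor at a time. $\diamondsuit$

## 3. A criterion for positive definiteness

**Theorem 1.** *A tracial function $t$ is positive definite if and only if the following three conditions hold.*

i) *There is a $\lambda$ with $|t(V)|\le\lambda^{\#V}$ for all $V$.*

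ii) *For every $S\neq\emptyset$, the form is positive on the span of the connected diagrams with legs $S$.*

iii) *The form is positive on $\mathcal D_{\{a,b\}}$.*

Necessity follows from Theorem 0 and Lemma 2. We now assume i)–iii) and prove sufficiency by a construction of Fock type.

Let $W_S$ be the Hilbert space obtained from ii) by separation and completion. Write $K=W_{\{a\}}$, and note that reduced one-leg diagrams are connected. Let $H$ be the Hilbert space obtained from iii). It is generated by three subspaces:

- $W=W_{\{a,b\}}$;
- the closed span $N$ of the diagrams $\xi_a\eta_b$;
- the closed span $N'$ of the diagrams $\xi_b\eta_a$.

By multiplicativity, $N$ and $N'$ are copies of $K\otimes K$. Let $P$ be the orthogonal projection of $H$ onto $W$, and let $G$ be its compression to $N$.

The first step says that a crossing of two legs sees only the connected part of a vector.

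**Lemma 3.** *$(1-P)N$ is orthogonal to $N'$.*

*Proof.* Let $U$ be the closure of $W+N$, and let $X\in U\ominus W$. Let $X'$ be a diagram with legs $a,c$ which is either connected or of the form $\xi'_a\eta'_c$.

If $Y$ has legs $a,b$ and is either connected or of the form $\xi_a\eta_b$, then $YX'^*$ is connected. Indeed, the new chord $a$ covers $b$ if $Y$ is disconnected, and it covers $c$ if $X'$ is disconnected. By Lemma 1, $XX'^*\in W_{\{b,c\}}$.

On the other hand, let $Z$ be connected with legs $b,c$. Then $ZX'$ is connected, because in $Z\xi_a'\eta_c'$ the chord $c$ covers $a$. Thus $\langle Z,XX'^*\rangle=\langle ZX',X\rangle=0$. Hence $XX'^*=0$.

For every one-leg diagram $\zeta$, traciality now gives
$$0=\langle\zeta_b\zeta_c^*,XX'^*\rangle=\langle\zeta_c^*X',\zeta_b^*X\rangle .$$
With $c$ renamed as $b$, the $X'$ span a dense subspace of $U$. So $\zeta_b^*X=0$ in $K$, and $\langle\zeta_b\xi_a,X\rangle=\langle\xi_a,\zeta_b^*X\rangle=0$ for all $\xi$. $\diamondsuit$

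Next we define a multiplication of connected vectors.

**Lemma 4.** *For disjoint nonempty $S_1,S_2$ there is a contraction $M:W_{S_1}\otimes W_{S_2}\to W_{S_1\cup S_2}$ such that*
$$\langle Z,M(Z_1\otimes Z_2)\rangle=t(Z^*Z_1Z_2)$$
*for all connected diagrams $Z,Z_1,Z_2$.*

*Proof.* Write $Z_1=L\xi_a$. If $\#S_1\ge2$, we take for $\xi_a$ the last letter, as in (D3). If $\#S_1=1$, we take $L$ empty and $\xi_a=Z_1$. Write $Z_2=\eta_bR$ in the same way, and put $OX=LXR$.

By (D3), both $O$ and $O^*$ preserve connectedness. By Lemma 1, $O$ extends to a bounded map $W\to W_{S_1\cup S_2}$. Define
$$M(Z_1\otimes Z_2)=OP(\xi_a\eta_b).\tag{1}$$
Its scalar product with a connected $Z$ is $\langle O^*Z,\xi_a\eta_b\rangle=t(Z^*Z_1Z_2)$.

To estimate the norm, take finitely many such maps $O_i$, with words $L_i,R_i$ $(1\le i\le n)$. The matrix $A=(O_i^*O_j)$ is a bounded selfadjoint operator on $H^n$ which leaves $W^n$ and $N^n$ invariant. So it commutes with $P$, and on $N^n$ it commutes with $G$.

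Let $X=(X_i)$, where the $X_i$ are linear combinations of reduced diagrams $\xi_a\eta_b$. Multiplicativity gives
$$\langle X,AX\rangle=\Big\|\sum_i(L_i\otimes R_i)X_i\Big\|^2_{W_{S_1}\otimes W_{S_2}} .$$
Thus $A\ge0$ on $N^n$. Since $0\le G\le1$,
$$\Big\|\sum_iO_iPX_i\Big\|^2=\langle PX,APX\rangle=\langle X,AGX\rangle\le\langle X,AX\rangle .$$
Hence $M$ is well defined and contractive. $\diamondsuit$

**Lemma 5.** *1) For each reduced $D$ with legs $S$ there is a vector $\bar D\in W_S$ with $\langle Z,\bar D\rangle=t(Z^*D)$ for all connected $Z$. If $D=D_1D_2$ is the splitting at a cut, then $\bar D=M(\bar D_1\otimes\bar D_2)$. In particular, $M$ is associative.*

*2) If $D$ and $D'$ are reduced, have the same legs and have no common cut, then $\langle\bar D',\bar D\rangle=t(D'^*D)$.*

*Proof.* Both parts are proved by induction on the number of cuts of $D$. Both are clear for connected $D$.

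1) For connected $Z,Z_1,Z_2$ we have $\langle Z,M(Z_1\otimes Z_2)\rangle=\langle Z_1^*Z,Z_2\rangle$, and $Z_1^*Z$ is connected by (D1). Continuity in $Z_2$ gives
$$\langle Z,M(Z_1\otimes\bar D_2)\rangle=t(Z^*Z_1D_2)=\langle ZD_2^*,Z_1\rangle .$$
Here $ZD_2^*$ is connected. Continuity in $Z_1$ now gives $\langle Z,M(\bar D_1\otimes\bar D_2)\rangle=t(Z^*D_1D_2)$.

2) Write $D=Z_1Z_2F$, where $Z_1=L\xi_a$ and $Z_2=\eta_bR$ are the first two components and $F$ may be empty. Choose linear combinations $X_n$ of connected two-leg diagrams with $X_n\to P(\xi_a\eta_b)$.

The diagrams occurring in $LX_nRF$ are reduced, and their cuts are those of $D$ except the first. By induction and traciality,
$$\langle\bar D',\overline{LX_nRF}\rangle=t(D'^*LX_nRF)=\langle Y,X_n\rangle,\qquad Y=L^*D'F^*R^* .$$
By (1) and part 1), the left hand side tends to $\langle\bar D',\bar D\rangle$. The right hand side tends to $\langle Y,P(\xi_a\eta_b)\rangle$.

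Now $Y^*\xi_a\eta_b$ is a rotation of $D'^*D$, which is a block by (D2). So $Y$ is reduced and has no cut at $\{a\}$. Hence $Y$ lies in $W$ or in $N'$. By Lemma 3,
$$\langle Y,P(\xi_a\eta_b)\rangle=\langle Y,\xi_a\eta_b\rangle=t(D'^*D).\qquad\diamondsuit$$

**Lemma 6.** *On $W_{S_1}\otimes W_{S_2}\otimes W_{S_3}$ we have*
$$M^*M(M\otimes1)=(M\otimes1)(1\otimes M^*M),\qquad M^*M(1\otimes M)=(1\otimes M)(M^*M\otimes1).$$

*Proof.* We first show that
$$M^*M=(M\otimes1)(1\otimes M^*)\tag{2}$$
as maps from $W_{S_1}\otimes W_{S_2\cup S_3}$ to $W_{S_1\cup S_2}\otimes W_{S_3}$.

Take the matrix coefficient between tensors $Z_{12}\otimes Z_3$ and $Z_1\otimes Z_{23}$ of connected diagrams. The diagrams $Z_{12}Z_3$ and $Z_1Z_{23}$ have no common cut. By Lemma 5, the left hand side gives $t(Z_3^*Z_{12}^*Z_1Z_{23})$. With an orthonormal basis $(e_\beta)$ of $W_{S_2}$, the right hand side gives
$$\sum_\beta\langle Z_{12},M(Z_1\otimes e_\beta)\rangle\langle M(e_\beta\otimes Z_3),Z_{23}\rangle=\langle Z_1^*Z_{12},Z_{23}Z_3^*\rangle .$$
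The two values agree by traciality.

Multiply (2) on the right by $1\otimes M$ and use associativity to get the first identity. The adjoint of (2) gives the second in the same way. $\diamondsuit$

*Proof of Theorem 1.* Fix $S$. A chain $\mathcal C$ of nonempty proper subsets of $S$ splits $S$ into successive parts $S_1,\dots,S_l$. Put $W_{\mathcal C}=W_{S_1}\otimes\cdots\otimes W_{S_l}$.

For $C\in\mathcal C$, let $M_C:W_{\mathcal C}\to W_{\mathcal C\setminus\{C\}}$ multiply the two factors adjacent to $C$. Put $G_C=M_C^*M_C$, so that $0\le G_C\le1$. For $C\ne C'$ we have
$$G_{C'}M_C=M_CG_{C'} .$$
This is Lemma 6 if $C$ and $C'$ are neighbours, and it is obvious otherwise. Thus $G_CG_{C'}=M_C^*G_{C'}M_C$ is selfadjoint, so the $G_C$ commute. Therefore $\prod_{C\in\mathcal C}(1-G_C)\ge0$.

If a reduced $D$ has cuts at all members of $\mathcal C$, with splitting $D=D_1\cdots D_l$, put $\Phi_{\mathcal C}D=\bar D_1\otimes\cdots\otimes\bar D_l$. Otherwise put $\Phi_{\mathcal C}D=0$. The theorem follows from the identity
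$$\langle D,D'\rangle=\sum_{\mathcal C}\Big\langle\Phi_{\mathcal C}D,\ \prod_{C\in\mathcal C}(1-G_C)\,\Phi_{\mathcal C}D'\Big\rangle ,\tag{3}$$
whose right hand side is a sum of positive forms.

To prove (3), let $\mathcal C_0$ be the chain of all common cuts of $D$ and $D'$. Only chains $\mathcal C\subset\mathcal C_0$ contribute. By Lemma 5, $\Phi_{\mathcal C}D$ arises from $\Phi_{\mathcal C_0}D$ by applying $M_C$ for all $C\in\mathcal C_0\setminus\mathcal C$, and the same holds for $D'$. So the right hand side of (3) equals
$$\Big\langle\Phi_{\mathcal C_0}D,\ \sum_{\mathcal C\subset\mathcal C_0}\ \prod_{C\in\mathcal C}(1-G_C)\prod_{C\in\mathcal C_0\setminus\mathcal C}G_C\ \Phi_{\mathcal C_0}D'\Big\rangle=\langle\Phi_{\mathcal C_0}D,\Phi_{\mathcal C_0}D'\rangle .$$
By part 2) of Lemma 5 and (D2), this is $t(D^*D')$. $\diamondsuit$

**Remark.** For $t=t_q$, every $G_C$ is the scalar $q$. Then (3) is an expansion over separation points, like those which underlie the Fock space of [BSp2] and the Riesz–Coxeter products of [BGM].

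We can now determine the range of the deformation. Here $t_q$ means $q^{\#V-\#B(V)}$ for all real $q$. (For negative $q$, [BSp2] uses this symbol for a different function.)

**Theorem 2.** *Let $t\in\mathcal T$ not be a free Brownian motion, and put $\gamma(t)=\|G\|$. Then $0<\gamma(t)\le1$, and for $s>0$ and real $q$,*
$$t^{\boxplus s}\in\mathcal T\iff s\ge\gamma(t),\qquad\qquad t\cdot t_q\in\mathcal T\iff0\le q\le1/\gamma(t).$$

*Proof.* Conditions i) and ii) hold for $t^{\boxplus s}$ for all $s>0$. To test iii), write a combination of reduced two-leg diagrams as $X=Z+Y+Y'$, where $Z$ collects the connected diagrams, $Y$ those with a cut at $\{a\}$, and $Y'$ those with a cut at $\{b\}$. By (D2), the form of $t^{\boxplus s}$ has on $X$ the value
$$s\big(\|X\|^2+(s-1)\|Y\|^2+(s-1)\|Y'\|^2\big).$$
By Lemma 3, this equals
$$s\big(\|PX\|^2+(s\|Y\|^2-\|PY\|^2)+(s\|Y'\|^2-\|PY'\|^2)\big).$$
The choice of $Z$ can make $\|PX\|$ arbitrarily small. So iii) holds exactly when $s\ge\|G\|$, and Theorem 1 gives the first equivalence.

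If $\gamma(t)=0$, Lemma 2 gives $s|t(V)|\le(s\,v(t))^{\#V}$ for all blocks $V$ and all $s>0$. Then $t$ is free, which was excluded.

The second equivalence follows for $q>0$, and $q=0$ gives a free Brownian motion. Let $q<0$. On connected two-leg diagrams $Z,Z'$ with $n,n'$ chords, the form of $t\cdot t_q$ is $q\cdot q^nq^{n'}\langle Z,Z'\rangle$. It takes negative values, since $W\neq0$. $\diamondsuit$

**Example.** For $t\equiv1$, all diagrams with the same legs define the same vector, so $\gamma(t)=1$. This recovers the main theorem of [BSp2] and the remark in [BBLS].

## 4. Factorization with respect to the free product

The set $\mathcal T$ is closed under pointwise limits. By Lemma 2, it is therefore closed under countable free convolutions with summable variances.

**Definition.** A function $p\in\mathcal T$ with $v(p)>0$ is *prime* if it is not the free convolution of two elements of $\mathcal T$ with positive variances, and if $p^{\boxplus s}\notin\mathcal T$ for $0<s<1$.

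**Theorem 3.** *Every $t\in\mathcal T$ can be written as*
$$t=\sigma_{v_0}\boxplus p_1^{\boxplus m_1}\boxplus p_2^{\boxplus m_2}\boxplus\cdots ,$$
*with $v_0\ge0$, at most countably many distinct primes $p_i$, and real numbers $m_i\ge1$. This representation is unique up to order. Conversely, all such data with $\sum m_iv(p_i)<\infty$ define an element of $\mathcal T$. If $t$ is not free, then $1/\gamma(t)=\inf m_i$.*

*Proof.* The converse follows from Theorem 2 and the preceding remark. We prove the rest in four steps.

*1) An abelian algebra.* By Lemma 2, $t(V;\xi_1,\dots,\xi_{2n})$ extends to a bounded multilinear form on $K$. Let $\omega\in K$ be the one-letter diagram. For a block $V$ with $\#V\ge2$ and an ordered pair of distinct positions, define an operator $\Theta$ on $K$ by
$$\langle\eta^*,\Theta\xi\rangle=t(V;\dots,\eta,\dots,\xi,\dots),$$
with $\omega$ in all other positions. These operators form a set $\mathcal B$ which is closed under adjoints.

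Each $\Theta$ maps connected diagrams to connected diagrams with a chord. Every connected one-leg diagram with a chord is of the form $\Theta\omega$. Let $K_1$ be the closed span of these diagrams. Then $K_0=K_1^\perp$ is the common kernel of $\mathcal B$.

Let $\mathcal Z$ be the commutant of $\mathcal B$ on $K_1$, with its elements extended by zero on $K_0$. For $T\in\mathcal Z$ put $T^{\mathsf t}\eta=(T^*\eta^*)^*$. The relation $\Theta T=T\Theta$ says that applying $T$ in one position of $V$ has the same effect as applying $T^{\mathsf t}$ in any other position. This remains true with arbitrary vectors in the remaining positions, because substituting connected one-leg diagrams into a block gives a block.

Going round three positions, we see that $T$ and $T^{\mathsf t}$ have the same effect in the same position. (This is the usual argument for the centroid of an algebra.) So $\Theta(T-T^{\mathsf t})=0$ for all $\Theta$, and $T=T^{\mathsf t}$. Transposition reverses products, hence $\mathcal Z$ is abelian. Moreover, its elements can be moved freely between the positions of a block, and its projections commute with $\xi\mapsto\xi^*$.

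*2) Its atoms.* For a projection $E\in\mathcal Z$ put $t_E(V)=t(V;E\omega,\dots,E\omega)$. Substituting a selfadjoint combination of one-leg diagrams for every letter preserves positivity, traciality and multiplicativity. By Lemma 2 we may pass to the limit, so $t_E\in\mathcal T$, with variance $\|E\omega\|^2$.

On blocks we have $t_E(V)=t(V;E\omega,\omega,\dots,\omega)$, which is additive in $E$. Also, $E\omega=0$ implies $E\Theta\omega=0$ for all $\Theta$, and hence $E=0$.

Suppose that $E$ dominates no minimal projection. For each $\varepsilon>0$ we can then split it into finitely many projections $F_j\in\mathcal Z$ with $\|F_j\omega\|^2\le\varepsilon$. For a block $V$ with $\#V\ge2$, Lemma 2 gives
$$|t_E(V)|\le\sum_j\|F_j\omega\|^{2\#V}\le\varepsilon^{\#V-1}v(t).$$
So $t_E(V)=0$. Thus $E\omega\perp K_1$, and $E=0$.

Hence $\mathcal Z$ is generated by at most countably many minimal projections $E_i$, whose sum is the projection onto $K_1$. With $t_i=t_{E_i}$ and $v_0=v(t)-\sum v(t_i)$ we obtain
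$$t=\sigma_{v_0}\boxplus t_1\boxplus t_2\boxplus\cdots .\tag{4}$$

The $t_i$ are *independent* in the following sense. If $(c_i)$ is bounded and $\sum c_it_i$ vanishes on all blocks with $\#V\ge2$, then $\sum c_iE_i\omega\perp K_1$, so all $c_i=0$. In particular, no $t_i$ is free.

*3) Factors of $t$.* Call an element of $\mathcal T$ *irreducible* if $\mathcal B$ acts irreducibly on its space $K$, and not by zero. Suppose that $t=t'\boxplus t''$ with $t',t''\in\mathcal T$. On connected one-leg diagrams the two forms add up to the form of $t$. So
$$\langle\eta,\xi\rangle_{t'}=\langle\eta,T\xi\rangle\qquad\text{with }0\le T\le1.$$
The operator $T$ commutes with $\mathcal B$, because each $\Theta$ has the same formal adjoint for $t'$ as for $t$. Therefore $T=T_0\oplus\sum c_iE_i$, with $T_0$ acting on $K_0$.

The map $\xi\mapsto T^{1/2}\xi$ identifies the space $K$ of $t'$ with $\overline{TK}$, compatibly with $\mathcal B$. Thus $t'$ is irreducible exactly when $T=cE_i$ for some $i$ and some $0<c\le1$. In that case $t'=t_i^{\boxplus c}$. For $t'=t_i$ we have $T=E_i$, so each $t_i$ is irreducible.

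It follows that $p$ is prime if and only if it is irreducible and $\gamma(p)=1$. Indeed, a prime has only one factor in (4), and it is not free. So it is irreducible, and $\gamma(p)=1$ by Theorem 2. Conversely, let $p$ be irreducible with $\gamma(p)=1$, and let $p=t'\boxplus t''$. Then $T$ is a scalar $c$, so $t'=p^{\boxplus c}$ and $t''=p^{\boxplus(1-c)}$. Theorem 2 forces $c\in\{0,1\}$ and excludes the powers below one.

*4) Existence and uniqueness.* Passing to a convolution power only rescales the scalar product of $K$. So it changes neither $\mathcal B$ nor $\mathcal Z$. Put
$$m_i=1/\gamma(t_i),\qquad p_i=t_i^{\boxplus1/m_i}.$$
By Theorem 2 and step 3), the $p_i$ are prime. They are distinct by independence. Now (4) is the required representation.

In any other representation, each factor $r^{\boxplus n}$ with $r$ prime is irreducible. So it equals $t_i^{\boxplus c}$ for some $i$ and some $c\le1$. Thus $r$ is a power of $p_i$, and $\gamma(r)=\gamma(p_i)=1$ gives $r=p_i$. Independence shows that every $p_i$ occurs, with exponent $m_i$. The variance then determines $v_0$.

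Finally, $t^{\boxplus s}\in\mathcal T$ if all $sm_i\ge1$. Conversely, if $t^{\boxplus s}\in\mathcal T$, then step 2) applied to it shows that $t_i^{\boxplus s}\in\mathcal T$, so $sm_i\ge1$ for all $i$. By Theorem 2, $1/\gamma(t)=\inf m_i$. $\diamondsuit$

## 5. Special examples of Brownian motions

The functions of [BSp1] and [BSp2] depend only on the sizes and crossing numbers of the blocks. We now find all functions of this kind.

**Theorem 4.** *Let $v(t)=1$, and let $t(V)=F(\#V,\#I(V))$ on blocks. Then $t$ is positive definite if and only if*
$$t(V)=\sum_im_i\,\alpha_i^{\#V}\mu_i^{\#I(V)}\qquad\text{for all blocks with }\#V\ge2 .$$
*Here the $(\alpha_i,\mu_i)$ are at most countably many distinct pairs with $\alpha_i>0$ and $0<|\mu_i|\le1$, and the $m_i\ge1$ are real numbers with $\sum m_i\alpha_i\le1$. These parameters are unique.*

*Proof.* The function $\alpha^{\#V}\mu^{\#I(V)}$ lies in $\mathcal T$ by [BSp1]. Its space $K$ is one-dimensional, and $\mathcal B\ne\{0\}$. In its space $H$, the connected diagram $eabe$ equals $\alpha\mu^2\cdot ab$, so $\gamma=1$. Hence this function is prime, and Theorem 3 gives sufficiency and uniqueness.

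Conversely, let $t$ be positive definite. It is tracial and real. A block with $n+1\ge2$ chords and $c$ crossings exists exactly when $(n,c)$ lies in the additive semigroup
$$\Sigma=\{(n,c):1\le n\le c\le n(n+1)/2\}.$$
To obtain all these values, start with a permutation whose crossing graph is a star, and add inversions one at a time.

Let $\Theta$ come from such a block. Let $\xi,\eta$ be connected one-leg diagrams with $n',n''$ chords and with $c',c''$ edges in their graphs. Then
$$\langle\eta,\Theta\xi\rangle=F(1+n+n'+n'',\,c+c'+c'').$$
So $\Theta=\Theta_{n,c}$ depends only on $(n,c)$ and is selfadjoint, and $\Theta_{n,c}\Theta_{n',c'}=\Theta_{n+n',c+c'}$. Thus $\mathcal B\subset\mathcal Z$. On $E_iK$, the operator $\Theta_{n,c}$ is therefore a scalar $\chi(n,c)$, where $\chi$ is a nonzero real character of $\Sigma$.

For large $k$ we have $k(n,c)-(1,1)\in\Sigma$. Hence $x=\chi(1,1)$ is nonzero. Put $\mu=\chi(2,3)/x^2$. The relation
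$$(n,c)+k(1,1)=(c-n)(2,3)+(k+3n-2c)(1,1)$$
gives $\chi(n,c)=x^n\mu^{c-n}$. With $v=v(t_i)$, we get $t_i(V)=v\,x^n\mu^{c-n}$ on blocks with $n+1$ chords and $c$ crossings.

Apply the Cauchy–Schwarz inequality for $t_i$ to the diagrams $ab$ and $eabe$. It reads
$$(vx^2)^2\le v^2\cdot vx^3\mu .$$
So $\mu\ne0$, and $\alpha=x/\mu$ satisfies $0<\alpha\le v$. With $m=v/\alpha\ge1$, we have $t_i(V)=m\,\alpha^{\#V}\mu^{\#I(V)}$ on all blocks.

Lemma 2, applied to blocks in which all chords cross, gives $|\mu|\le1$. The pairs $(\alpha_i,\mu_i)$ are distinct by independence, and $\sum m_i\alpha_i=\sum v(t_i)\le1$. Now use (4). $\diamondsuit$

If $F$ does not depend on the number of crossings, then $\Theta_{2,3}=\Theta_{1,1}^2$, so all $\mu_i=1$. This gives the following.

**Corollary 1.** *Let $a_1=1$. The function $\prod_{V_0\in B(V)}a_{\#V_0}$ is positive definite if and only if $a_n=\sum m_i\alpha_i^n$ for $n\ge2$, with $\alpha_i>0$, $m_i\ge1$ and $\sum m_i\alpha_i\le1$.*

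The function $t_q$ is the single term with $\alpha=q$ and $m=1/q$. The single term with $\alpha=b$ and $m=1$ is the function of Buchholz studied in [BB].

The criterion also yields examples which do not depend on these statistics alone. Let $x_1,\dots,x_r$ be selfadjoint $d\times d$ matrices. For a 2-partition $V$ with $n$ pairs put
$$x(V)=\sum x_{j(1)}\cdots x_{j(2n)},$$
where the sum runs over all maps $j$ which are constant on the pairs of $V$.

**Theorem 5.** *For $s\ge d$, the multiplicative function with value $s\operatorname{Tr}x(V)$ on blocks is positive definite. For every $d$ there are matrices for which it is not positive definite for any $0<s<d$.*

For $d=r=1$, $x_1=\sqrt q$ and $s=1/q$, this function is $t_q$.

*Proof.* The function is tracial and satisfies i). Define $x(D)\in M_d\otimes(\mathbf C^r)^{\otimes S}$ for a diagram with legs $S$ by the same sum, leaving the indices of the legs free. Then $\operatorname{Tr}x(D^*D')=\langle x(D),x(D')\rangle$ for the Hilbert–Schmidt scalar product. This gives ii).

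Let $X=Z+Y+Y'$ be as in the proof of Theorem 2. Let $\tilde Y$ be the image of $Y$ under $\xi_a\eta_b\mapsto x(\xi)\otimes x(\eta)$, and define $\tilde Y'$ likewise. The form has on $X$ the value
$$s\big(\|x(X)\|^2+(s\|\tilde Y\|^2-\|x(Y)\|^2)+(s\|\tilde Y'\|^2-\|x(Y')\|^2)\big).\tag{5}$$
The multiplication $M_d\otimes M_d\to M_d$ has norm $\sqrt d$. So iii) holds for $s\ge d$.

For sharpness, put $\Psi(y)=\sum x_jyx_j$, and let $(b_j)$ be a basis of the hermitian matrices. As $C$ runs over the real symmetric $d^2\times d^2$ matrices, the maps $y\mapsto\sum C_{jk}b_jyb_k$ are distinct. By dimension, they exhaust the symmetric operators on the hermitian matrices. Those with $C>0$ form an open set, and each of them is a $\Psi$. So we may choose the $x_j$ such that $\Psi$ is invertible and the unit matrix is a cyclic vector for it. Then the $x(V)$ span $M_d$.

Enclosing an interval of a diagram in $k$ new nested chords applies $\Psi^k$ to that interval. The identity map is a linear combination of the $\Psi^k$ with $k\ge1$. Insert this combination around each interval of a chain which grows, letter by letter, from a leg to the whole word. All resulting diagrams are connected. So, for every $S\ne\emptyset$, the connected diagrams span the whole of $x(\mathcal D_S)$.

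For one leg this space is a nonzero $M_d$-bimodule, so it contains $M_d\otimes u$ for some unit vector $u$. Choose $Y'=0$, choose $Y$ with $\tilde Y=\sum_k(e_{1k}\otimes u)\otimes(e_{k1}\otimes u)$, and choose $Z$ with $x(Z)=-x(Y)$. Then (5) equals $s(sd-d^2)$, which is negative for $0<s<d$. $\diamondsuit$

## 6. Failure for non-tracial functions

It remains to ask whether Theorems 1 and 2 need traciality. They do, and allowing more legs in iii) does not help. The construction is a deformed Fock space in the spirit of [BSp3].

**Theorem 6.** *For every $h\ge2$ and every real $\varepsilon$ there is a multiplicative hermitian function with the following properties. It satisfies i) and ii), and its form is positive on $\mathcal D_S$ whenever $\#S<h$. It is positive definite for $|\varepsilon|\le1$, but not for $|\varepsilon|>h^h$.*

*Proof.* Take as an orthonormal basis all finite stacks of cells, where each cell carries a letter and a colour in $\{1,\dots,h\}$. Let $T_j$ act on the cells $j,\dots,j+h-1$, counted from the top. If their colours are $1,\dots,h$ in this order, it exchanges the letters of the first and the last of them. Otherwise it gives zero.

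The $T_j$ are commuting selfadjoint contractions, since $T_jT_k=0$ for $0<|j-k|<h$. Put $Q=\prod_j(1+\varepsilon T_j)$. Let $\ell(a)$ put a cell with letter $a$ on top, summed over its colour. The adjoint of $\ell(a)$ for the form $\langle\cdot,Q\,\cdot\rangle$ is
$$c(a)=\ell(a)^*(1+\varepsilon T_1).$$

Start from the empty stack and read a diagram $D$ from right to left. Apply $\ell(a)$ at the first occurrence of a letter $a$, and $c(a)$ at the second. Call the result $y_D$. For a 2-partition $V$, $y_V$ is a multiple of the empty stack, and we let $t(V)$ be the coefficient. Then
$$t(D^*D')=\langle y_D,Qy_{D'}\rangle .$$
The operator $c(a)$ involves no cell below the one carrying $a$. So closed intervals act as scalars, and $t$ is multiplicative. Each step multiplies the $\ell^1$-norm by at most $\max(h,1+|\varepsilon|)$, which gives i). We have $Q=1$ on stacks of height less than $h$, and $Q\ge0$ everywhere if $|\varepsilon|\le1$.

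For ii) it now suffices to show that $y_D=0$ if $D$ is connected with at least $h$ legs. Consider a nonzero term in the expansion of $y_D$, and its final stack. If two adjacent cells of this stack were ever acted on together by $T_1$, their colours are $i,i+1$ with $i\ge2$, because the cell of colour $1$ is removed at once. This cannot hold for all adjacent pairs of a stack with at least $h$ cells.

Take a pair which was never acted on together. After its upper cell has been created, the cells below it stay untouched. So all letters present just before that moment are legs, and no chord passes over that point of the word. This contradicts connectedness.

Finally, let $D=a_1\cdots a_h$, and let $D'$ arise from $D$ by exchanging $a_1$ and $a_h$. Then $\langle D,D\rangle=\langle D',D'\rangle=h^h$ and $\langle D,D'\rangle=\varepsilon$. So the form is indefinite for $|\varepsilon|>h^h$. $\diamondsuit$

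For $h\ge3$ and large $\varepsilon$, this function satisfies i)–iii) without being positive definite. For $h=2$ and $\varepsilon=1$, it is positive definite with $W=0$, so $G=0$. Yet the diagrams $ab$ and $ba$ show that $t^{\boxplus s}$ is not positive definite for $0<s<1/4$. Thus neither Theorem 1 nor Theorem 2 extends to non-tracial functions.

## References

[BB] M. Bożejko and W. Bożejko, Generalized Gaussian processes and relations with random matrices and positive definite functions on permutation groups, arXiv:1301.2502.

[BBLS] S. T. Belinschi, M. Bożejko, F. Lehner and R. Speicher, The normal distribution is ⊞-infinitely divisible, *Adv. Math.* **226** (2011), 3677–3698.

[BeM] C. Berg and P. H. Maserick, Exponentially bounded positive definite functions, *Illinois J. Math.* **28** (1984), 162–179.

[BG] M. Bożejko and M. Guţă, Functors of white noise associated to characters of the infinite symmetric group, *Comm. Math. Phys.* **229** (2002), 209–227.

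[BGM] M. Bożejko, Ś. R. Gal and W. Młotkowski, Positive definite functions on Coxeter groups with applications to operator spaces and noncommutative probability, arXiv:1704.06845.

[BSp1] M. Bożejko and R. Speicher, An example of a generalized Brownian motion, *Comm. Math. Phys.* **137** (1991), 519–531.

[BSp2] M. Bożejko and R. Speicher, Interpolations between bosonic and fermionic relations given by generalized Brownian motions, *Math. Z.* **222** (1996); arXiv:funct-an/9408003.

[BSp3] M. Bożejko and R. Speicher, Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces, *Math. Ann.* **300** (1994), 97–120.

[ChG] G. Chistyakov and F. Götze, The arithmetic of distributions in free probability theory, arXiv:math/0508245.

[GM] M. Guţă and H. Maassen, Generalised Brownian motion and second quantisation, *J. Funct. Anal.* **191** (2002), 241–275; arXiv:math-ph/0011028.

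[Jan] S. Janson, Connectedness in graph limits, arXiv:0802.3795.

[Leh] F. Lehner, Cumulants in noncommutative probability theory III. Creation and annihilation operators on Fock spaces, arXiv:math/0210444.

[NS] A. Nica and R. Speicher, On the multiplication of free $N$-tuples of noncommutative random variables, *Amer. J. Math.* **118** (1996), 799–837.

[Tho] E. Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe, *Math. Z.* **85** (1964), 40–61.

[Wil] J. D. Williams, A Khintchine decomposition for free probability, arXiv:1009.4955.
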